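\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SI}{\mathcal{I}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\e}{\varepsilon}
\newcommand{\Dotimes}{\overset{D}{\otimes}}
\newcommand{\CCirr}{\mathrm{CC}_{\mathrm{irr}}}
\DeclareMathOperator{\CCyc}{CC}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
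\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\title{A short proof of the Ginsburg type formulas\\
for irregular holonomic $\SD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kudomi and Takeuchi expressed the characteristic cycles of holonomic
D-modules with a quasi-normal form, and of exponential twists of regular
holonomic D-modules, as limits of non-conic Lagrangian cycles. We prove
both formulas by means of good filtrations. The family of Lagrangian cycles
is the characteristic cycle of a single $\SD[s]$-module built from
$e^f(ge^f)^s$, and passing to the limit amounts to setting $s=0$.
The proof uses no solution complexes, index theorem or irregular
Riemann-Hilbert correspondence, and computes neither side of the formulas.
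\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be a complex manifold and $g$ a holomorphic function whose zero set
is a hypersurface $Y$. A theorem of Ginsburg \cite{Gin86} recovers the
characteristic cycle of the localization of a regular holonomic
$\SD_X$-module $\SN$ from its part over $X\setminus Y$:
\begin{equation}\label{eq:Gin}
\CCyc(\SN(*Y))=\lim_{t\to+0}
\bigl\{\CCyc(\SN|_{X\setminus Y})+t\,d\log g\bigr\}.
\end{equation}
This fails for irregular modules. Kudomi and Takeuchi \cite{KT25} found
that, for two basic classes of them, it can be repaired by adding the
differentials of the exponential factors. Our purpose is to give a short
proof of their two theorems.

\medskip
The first concerns a meromorphic connection $\SM$ with a quasi-normal form
along a normal crossing divisor $D\subset X$ (the definition is recalled in
Section \ref{sec:qnf}). Near a point of $D$, its exponential factors
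$f_1,\dots,f_r$, repeated according to multiplicity, are multivalued
functions on the complement of $D$. The sum of the graphs of the $df_i$ is
a Lagrangian cycle $\CCirr(\SM)$, called the irregular characteristic cycle.

\begin{theorem}[{\cite[Theorem 1.1]{KT25}}]\label{thm:A}
Let $\SM$ have a quasi-normal form along $D$. Over a neighborhood of any
point of $D$, and for any holomorphic function $g$ on it with zero set $D$,
\begin{equation}\label{eq:main}
\CCyc(\SM)=\lim_{t\to+0}t\bigl\{\CCirr(\SM)+d\log g\bigr\}.
\end{equation}
\end{theorem}

In the second theorem the hypersurface $Y$ is arbitrary. For
$f\in\SO_X(*Y)$, which may have points of indeterminacy, let $\SE^f$ be
$\SO_X(*Y)$ with the connection $d+df$.

\begin{theorem}[{\cite[Theorem 1.3]{KT25}}]\label{thm:B}
Let $\SN$ be a regular holonomic $\SD_X$-module, and put
\[
\SM=\SE^f\Dotimes\SN,\qquad \CCirr(\SM)=\CCyc(\SN|_{X\setminus Y})+df.
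\]
Then \eqref{eq:main} holds for any (local) holomorphic function $g$ with
zero set $Y$.
\end{theorem}

The proof in \cite{KT25} evaluates the two sides separately in the normal
crossing case. The left side is found from the irregular Riemann-Hilbert
correspondence \cite{DK16}, a cohomology computation on tori and
Kashiwara's index theorem, and the right side from the degrees of monomial
maps. Theorem \ref{thm:B} is then reached through two intermediate theorems,
using direct images of limits of cycles \cite{SV96,FKT26} and a comparison
of iterated limits. The left side in the normal crossing case had also been
computed by Hu and Teyssier \cite{HT25}, from Sabbah's results on
irregularity complexes \cite{Sab17}. See Xiao \cite{Xia15} for a
logarithmic counterpart.

\medskip
We instead deform $e^f$ to $e^f(ge^f)^s$, and regard $s$ as an operator of
order one with symbol $t$. The resulting $\SD_X[s]$-module specializes to
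$\SM$ at $s=0$, and over $X\setminus Y$ its characteristic cycle is visibly
the family in \eqref{eq:main}. It remains to exclude extra components over
$Y$. This is a question about supports only. In the normal crossing case
one equation, \eqref{eq:symbol} below, settles it, and the answer is
preserved by proper direct images. Theorem \ref{thm:A} follows on taking the
direct image by a ramification, and Theorem \ref{thm:B}, independently, on
taking it by a resolution of singularities.

\medskip
The method is modeled on the classical theory of $\SD[s]g^s$. Bounding a
characteristic variety by resolution and direct image is due to Kashiwara
\cite{Kas76}. Giving $s$ order one and specializing is Ginsburg's approach
to \eqref{eq:Gin}; see also \cite{BMM94,Wu20}. The induction on supports in
Section \ref{sec:Gin} is standard and is used in \cite{KT25} too. What we add
is the deformation $e^f(ge^f)^s$, which makes these ideas apply to irregular
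modules. Besides basic D-module theory we rely on Hironaka's resolution,
Grauert's coherence theorem and Deligne's theory of regular connections.
Formula \eqref{eq:Gin} is not assumed; it is recovered as the case $f=0$.

\medskip
Section \ref{sec:pre} collects generalities on $\SD[s]$-modules.
Section \ref{sec:def} contains the main argument. Section \ref{sec:qnf},
needed only for Theorem \ref{thm:A}, replaces a quasi-normal form by its
formal model. The theorems are deduced in Section \ref{sec:Gin}.

\section{Preliminary Notions and Results}\label{sec:pre}

Let $n=\dim X$, let $Y=g^{-1}(0)$ be a hypersurface, possibly empty, and put
$U=X\setminus Y$. We refer to \cite{Kas03,KS16} for good filtrations, for the
operations $\Dotimes$, $\bfD\nu_*$, $\bfD\nu^*$, and for the stability of
regular holonomicity under subquotients, localization and inverse images.
For a proper map $\nu\colon Z\to X$ and arbitrary D-modules $\SR$ on $Z$ and
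$\mathcal T$ on $X$, there is a functorial projection formula
\begin{equation}\label{eq:proj}
\bfD\nu_*(\bfD\nu^*\mathcal T\Dotimes\SR)\simeq
\mathcal T\Dotimes\bfD\nu_*\SR .
\end{equation}

\subsection{Limits of cycles}

Let $W$ be an analytic $(n+1)$-cycle in $T^*X\times\CC_t$ such that $t$ is
non-constant on each component. For $c\in\CC$ let $W_c$ be the divisor of
$t-c$ on $W$, viewed as an $n$-cycle in $T^*X$. The part of $W$ over a real
interval $(0,c)$ is a subanalytic chain with boundary $W_c-W_0$. The limit
used in \cite{KT25} is the boundary at $t=0$ of this chain
(\cite[Section 3]{SV96}, \cite[Section 2.2]{FKT26}). Thus
\begin{equation}\label{eq:lim}
\lim_{t\to+0}W_t=W_0 .
\end{equation}
Limits are additive and local on $X$.

\subsection{$\SD[s]$-modules}

We filter $\SD_X[s]$ by total order, the central variable $s$ having order
one. In local coordinates $\gr\SD_X[s]=\SO_X[\xi,t]$, where $t$ is the symbol
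of $s$. Good filtrations attach to a coherent $\SD_X[s]$-module $\SL$ its
characteristic variety $\Ch(\SL)\subset T^*X\times\CC$, which is conic in
$(\xi,t)$. If $\dim\Ch(\SL)\le n+1$, we denote by $\CCyc(\SL)$ the
$(n+1)$-dimensional part of the cycle of $\gr\SL$.

For $f\in\SO_X(*Y)$ put $\omega=df+d\log g$, and let $\bfe_f$ be a symbol
standing for $e^f(ge^f)^s$. If $\SN$ is a holonomic module with
$\SN=\SN(*Y)$, then $\SN[s]\bfe_f$ is a $\SD_X[s]$-module on which a vector
field $\delta$ acts by
\begin{equation}\label{eq:action}
\delta(v\bfe_f)=\bigl(\delta v+\delta(f)v+s\,\omega(\delta)v\bigr)\bfe_f .
\end{equation}
Its quotient by $s$ is $\SE^f\Dotimes\SN$. Over $U$, a local good filtration
of $\SN$ gives the good filtration $\sum_j(F_{p-j}\SN)s^j\bfe_f$. Its graded
module is $(\gr\SN)[t]$, with $\xi$ acting as $\xi+t\omega$. Since
$\CCyc(\SN)$ is conic, for $t\ne0$ we get
\begin{equation}\label{eq:twist}
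\CCyc\bigl(\SN[s]\bfe_f|_U\bigr)_t=\CCyc(\SN|_U)+t\omega
=t\bigl\{\CCyc(\SN|_U)+df+d\log g\bigr\}.
\end{equation}

\subsection{Direct images}

The next statement is Kashiwara's estimate for direct images
\cite{Kas76,Kas03}. We recall the usual proof, to make clear that the
variable $s$ does not affect it.

\begin{proposition}\label{prop:Kas}
Let $\nu\colon Z\to X$ be a proper map of complex manifolds and $\SL$ a
$\SD_Z[s]$-module with a global good filtration. Then each
$H^j\bfD\nu_*\SL$ is coherent over $\SD_X[s]$, and
\begin{equation}\label{eq:Kas}
\Ch(H^j\bfD\nu_*\SL)\subset
\bigl\{(\nu(z),\xi,t)\bigm|(z,{}^t\nu'(z)\xi,t)\in\Ch(\SL)\bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
We work near a fiber of $\nu$. Let $C$ be the filtered relative de Rham
complex representing $\SD_{X\leftarrow Z}\otimes^L_{\SD_Z}\SL$. Then
$\mathcal H^j(\SL)=\bigoplus_pR^j\nu_*F_pC$ is a module over the Rees ring
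$\bigoplus_pF_p(\SD_X[s])\hbar^p$. If $\SL$ is induced from a coherent
$\SO_Z$-module, it is coherent by Grauert's theorem. Any $\SL$ is a strict
quotient of a finite sum of shifted induced modules, and the kernel has a
good filtration. Suppose $\mathcal H^{j+1}(\SL)$ is coherent for all $\SL$,
as it is for large $j$. The long exact sequence shows first that
$\mathcal H^j(\SL)$ is locally finitely generated for all $\SL$, and then
that it is coherent.

Hence the images of the $R^j\nu_*F_pC$ form a good filtration of
$H^j\bfD\nu_*\SL$. Its graded module is a quotient of
$\mathcal H^j(\SL)/\hbar\mathcal H^j(\SL)\subset R^j\nu_*\gr C$. Locally
$\gr C$ is the Koszul complex of $(\gr\SL)[\xi]$ with respect to
$\zeta-{}^t\nu'(z)\xi$, where $\zeta$ is the fiber coordinate of $T^*Z$.
The right side of \eqref{eq:Kas} is closed, conic and analytic. If a section
of $\SO_X[\xi,t]$ vanishes on it, a power of this section kills the
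cohomology of $\gr C$ near the fiber, by the Nullstellensatz. A higher power
then kills $R^j\nu_*\gr C$.
\end{proof}

We also recall that if $\Lambda\subset T^*Z$ is a closed conic isotropic
analytic set, then so is
\begin{equation}\label{eq:iso}
\nu_\circ\Lambda=\{(\nu(z),\xi)\mid(z,{}^t\nu'(z)\xi)\in\Lambda\}
\subset T^*X ,
\end{equation}
because the two canonical $1$-forms have the same pull-back to
$Z\times_XT^*X$ (see \cite[Section 8.3]{KS90}).

\section{Deformations of irregular holonomic D-modules}\label{sec:def}

In this section we isolate a condition that implies a limit formula, show
that it is stable under direct images, and verify it in the normal crossing
case.

\begin{definition}
A \emph{deformation along $Y$} of a holonomic $\SD_X$-module $\SM$ is a
coherent $\SD_X[s]$-module $\SL$ such that
\begin{enumerate}
\item[(D1)] $s$ is injective on $\SL$ and $\SL/s\SL\simeq\SM$;
\item[(D2)] $\Ch(\SL)\cap\{tg=0\}\subset\Lambda\times\{0\}$ for some closed
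conic isotropic analytic set $\Lambda\subset T^*X$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:spec}
If $\SL$ is a deformation of $\SM$ along $Y$, then $\dim\Ch(\SL)\le n+1$ and
\[
\CCyc(\SM)=\lim_{t\to+0}\CCyc(\SL|_U)_t .
\]
\end{lemma}

\begin{proof}
Every component of $\Ch(\SL)$ is conic and so meets $\{t=0\}$. As
$\dim\Lambda\le n$, it has dimension at most $n+1$, and $t$ is non-constant
on it if equality holds. By (D2), the cycle $\CCyc(\SL)_t$ lies over $U$ for
$t\ne0$. In view of \eqref{eq:lim}, we must show that
$\CCyc(\SM)=\CCyc(\SL)_0$.

Take stalks at a point of $X$, and filter the complex $s\colon\SL\to\SL$ by
$F_{p-1}\SL\to F_p\SL$, where $F$ is good. The first page of the spectral
sequence consists of the kernel and cokernel of $t$ on $\gr\SL$. These are
finitely generated $\gr\SD_X$-modules supported in $\Lambda$. By
noetherianity only finitely many differentials are non-zero, and by (D1) the
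last page is $\gr\SM$. Passing from one page to the next does not change the
difference of the $n$-cycles of the two terms. Therefore
\[
\CCyc(\SM)=[\operatorname{Coker}t]-[\operatorname{Ker}t].
\]
The right side is the divisor of $t$ on the $(n+1)$-cycle of $\gr\SL$, by
the usual length formula \cite[Lemmas A.2.1 and A.2.7]{Ful98}.
\end{proof}

\begin{lemma}\label{lem:push}
Let $\nu\colon Z\to X$ be proper, with $\nu^{-1}(Y)$ nowhere dense. Let $\SL$
be a deformation along $\nu^{-1}(Y)$ of a holonomic $\SD_Z$-module $\SM$,
and assume that $\SL$ has a global good filtration. If $\bfD\nu_*\SM$ is
concentrated in degree zero, then $H^0\bfD\nu_*\SL$ is a deformation of it
along $Y$.
\end{lemma}

\begin{proof}
Put $\SK^j=H^j\bfD\nu_*\SL$. These modules are coherent and satisfy (D2), by
Proposition \ref{prop:Kas} and \eqref{eq:iso}. We have an exact sequence
\[
0\to\SK^0\xrightarrow{s}\SK^0\to H^0\bfD\nu_*\SM\to
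\SK^1\xrightarrow{s}\SK^1\to0 .
\]
A surjective endomorphism of a noetherian module is injective. Applied to
the stalks of $\SK^1$, this gives (D1) for $\SK^0$.
\end{proof}

Now let $\SR$ be a regular meromorphic connection along a normal crossing
divisor $E\subset X$. Let $\SR_0\subset\SR$ be Deligne's lattice whose
residues have eigenvalues with real part in $[-1,0)$ \cite{Del70}. In
coordinates with $E=\{x_1\cdots x_l=0\}$ we have $\SR_0=\SO_X\otimes_\CC V$
for a finite dimensional space $V$. On $V$, the operator $x_j\partial_j$ acts
for $j\le l$ by a constant matrix $A_j$ with such eigenvalues, and
$\partial_j$ acts by zero for $j>l$.

\begin{proposition}\label{prop:model}
Assume that $Y\subset E$ and that $f\in\SO_X(*Y)$ defines a holomorphic map
$X\to\PP^1$. Then
\[
\SL=\SD_X[s]\cdot\SR_0\bfe_f\ \subset\ \SR[s]\bfe_f
\]
is a deformation of $\SE^f\Dotimes\SR$ along $Y$. It has a global good
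filtration, and it equals $\SR[s]\bfe_f$ over $U$.
\end{proposition}

\begin{proof}
The sheaves $F_p\SL=F_p(\SD_X[s])\SR_0\bfe_f$ are $\SO_X$-coherent, being
locally finitely generated submodules of a union of coherent modules. So
$\SL$ is coherent and $F$ is good. Fix a point of $X$ and center the
coordinates there. We may assume that $g=x^a\cdot(\text{unit})$ with
$a\in\ZZ_{\ge0}^l$, and that either $f=x^{-k}$ with $k\in\ZZ_{\ge0}^l$ and
$k_1>0$, or $f$ is holomorphic. In the latter case put $k=0$.

\smallskip
(D1) For $c\in\ZZ_{\ge0}^l$ let $\SL_c=\SD_X[s]\,x^{-c}\SR_0\bfe_f$. For
$v\in V$, formula \eqref{eq:action} gives, modulo $x^{-c}\SR_0[s]\bfe_f$,
\begin{align*}
\partial_j(x^{-c}v\bfe_f)&\equiv x_j^{-1}x^{-c}(A_j-c_j+a_js)v\bfe_f
&&\text{if } j\le l,\ k_j=0,\\
x_1\partial_1(x^{-c}v\bfe_f)&\equiv-k_1(s+1)x^{-c-k}v\bfe_f
&&\text{if } k\ne0 .
\end{align*}
In the first case $\det(A_j-c_j+a_js)$ kills $\SL_{c+1_j}/\SL_c$, where $1_j$
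is the $j$-th unit vector. In the second, $s+1$ kills $\SL_{c+k}/\SL_c$.
None of these polynomials vanishes at $s=0$, and such steps make all entries
of $c$ arbitrarily large. So every germ of $\SR[s]\bfe_f/\SL$ is killed by a
polynomial $b(s)$ with $b(0)\ne0$, and $s$ is bijective on this quotient.
Hence $\SL/s\SL\simeq\SR[s]\bfe_f/s\SR[s]\bfe_f=\SE^f\Dotimes\SR$, and $s$ is
clearly injective on $\SL$. At a point of $U$ we have $a=k=0$. There the
polynomials are non-zero constants, so $\SL=\SR[s]\bfe_f$.

\smallskip
(D2) Let $\delta$ be a vector field tangent to $E$ such that $\delta(f)$ is
holomorphic. Then $\omega(\delta)$ is holomorphic, and by \eqref{eq:action}
the operator $\delta-s\,\omega(\delta)$ preserves $F_0\SL$. As $F_0\SL$
generates $\gr\SL$, we obtain
\begin{equation}\label{eq:symbol}
\langle\xi,\delta\rangle=t\,\omega(\delta)\qquad\text{on }\Ch(\SL).
\end{equation}
Let $(0,\xi,t)\in\Ch(\SL)$ with $tg(0)=0$. If $g(0)=0$, take
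$\delta=x^kx_1\partial_1$ when $k\ne0$, and $\delta=x_j\partial_j$ with
$a_j>0$ when $k=0$. At the origin $\delta$ vanishes, while $\omega(\delta)$
equals $-k_1$ or $a_j$. Thus $t=0$ in any case. Taking $\delta=\partial_j$
now gives $\xi_j=0$ for $j>l$. Since the center of the coordinates was
arbitrary, (D2) holds with $\Lambda$ the union of the conormal bundles to
the strata of $(X,E)$.
\end{proof}

\begin{example}
Let $X=\CC$, $g=x$, $f=x^{-k}$ with $k>0$, and $\SR=\SO_X(*\{0\})$. The
generator $x^{-1}\bfe_f$ of $\SL$ is killed by
$x^{k+1}\partial+k(s+1)-(s-1)x^k$, whose symbol is $x^{k+1}\xi+t(k-x^k)$.
For $t\ne0$ this symbol defines the graph of $t\omega$. For $t=0$ it defines
$[T^*_XX]+(k+1)[T^*_{\{0\}}X]=\CCyc(\SE^f)$.
\end{example}

\section{Holonomic D-modules with a quasi-normal form}\label{sec:qnf}

In \cite{KT25} quasi-normal forms are defined by decompositions on sectors.
Here we pass to a formal decomposition. This is familiar from the theory of
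Stokes structures \cite{Moc11,Sab13}, but the direction we need has a short
direct proof.

Let $X$ be a small polydisc and $D=\{x_1\cdots x_l=0\}$. Let
$\rho\colon Z\to X$ be a ramification, given by $x_j=z_j^{d_j}$ for $j\le l$
and $x_j=z_j$ for $j>l$. Denote its Galois group by $G$ and put
$E=\rho^{-1}(D)$. Let $T\simeq(S^1)^l$ be the fiber over $0$ of the real
blow-up of $Z$ along $E$. Let $\SA$ be the sheaf on $T$ of holomorphic
functions on small polysectors that are $O(|z_1\cdots z_l|^{-N})$ for some
$N$. Tensor products with $\SA$, its quotients or formal power series are
applied to stalks at $0$. By a \emph{monomial pole} we mean a function
$z^{-k}u$ with $k\in\ZZ_{\ge0}^l\setminus\{0\}$ and $u$ a unit.

A meromorphic connection $\SM$ along a normal crossing divisor has a
\emph{quasi-normal form} if at each point of the divisor there are such a
$\rho$, a finite set $S\subset\SO_Z(*E)_0$ and multiplicities $m_\varphi>0$
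$(\varphi\in S)$ with the following properties.
\begin{enumerate}
\item[(Q1)] Each $\varphi\in S$ is holomorphic or a monomial pole. The
differences of distinct elements of $S$ are monomial poles, and their
exponents $k$ are totally ordered for the componentwise order.
\item[(Q2)] Locally on $T$, the $\SA$-module $\SA\otimes\rho^*\SM$ has a basis
$v_{\varphi,i}$ $(\varphi\in S,\ 1\le i\le m_\varphi)$ with
$\nabla v_{\varphi,i}=d\varphi\otimes v_{\varphi,i}$.
\end{enumerate}
These are the data from which $\CCirr(\SM)$ is defined in
\cite[Sections 3 and 5]{KT25}. The conditions involve the $\varphi$ only
modulo $\SO_Z$, and representatives are chosen there so that $(S,m)$ is
$G$-invariant. For any local section $\sigma$ of $\rho$ over $X\setminus D$,
one then has
\begin{equation}\label{eq:CCirr}
\CCirr(\SM)=\sum_{\varphi\in S}m_\varphi
\bigl[\text{graph of }d(\varphi\circ\sigma)\bigr].
\end{equation}

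By (Q1) we may assume that all differences of distinct elements of $S$ have
a pole along $z_1=0$. Let $\SI\subset\SA$ be the ideal of germs that are
$O(|z_1\cdots z_l|^{-N}e^{-\e/|z_1|})$ for some $N$ and $\e>0$. It is stable
under derivations, by Cauchy's inequalities. The following is a form of the
Ramis-Sibuya lemma (cf.\ \cite{Sib90}).

\begin{lemma}\label{lem:RS}
Asymptotic expansion in $z_1$ defines a homomorphism of
$\SO_Z(*E)_0$-algebras $\Gamma(T;\SA/\SI)\to\widehat\SO_{Z,0}(*E)$ that
commutes with derivations and with $G$.
\end{lemma}

\begin{proof}
Write $z=(z_1,z')$. A section is represented by finitely many functions
$a_{\alpha\beta}$ on products $V_\alpha\times V'_\beta$. Here the sectors
$V_\alpha$ cover a punctured disc in cyclic order, and the polysectors
$V'_\beta$ cover a polydisc minus $\{z_2\cdots z_l=0\}$. After shrinking these
sets and multiplying by a power of $z_1\cdots z_l$, the $a_{\alpha\beta}$ are
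bounded and their differences are $O(e^{-\e/|z_1|})$. Cut a smaller disc
along radii $\ell_\alpha\subset V_\alpha\cap V_{\alpha+1}$, and let
$\gamma_\alpha\subset V_\alpha$ be the boundary arcs. By Cauchy's formula, on
each piece of the disc the corresponding function equals
\[
\frac1{2\pi i}\sum_\alpha\left(
\int_{\gamma_\alpha}\frac{a_{\alpha\beta}(w,z')}{w-z_1}\,dw+
\int_{\ell_\alpha}
\frac{(a_{\alpha+1,\beta}-a_{\alpha\beta})(w,z')}{w-z_1}\,dw\right).
\]
Insert
$(w-z_1)^{-1}=\sum_{q<p}z_1^qw^{-q-1}+z_1^pw^{-p}(w-z_1)^{-1}$.
For $z_1$ in a smaller sector inside a piece, $|w|/|w-z_1|$ is bounded on all
the paths. We thus get an asymptotic expansion $\sum_qc_q(z')z_1^q$, uniform in
$z'\in V'_\beta$ and the same for all pieces, with bounded holomorphic
coefficients. The differences of the $a_{\alpha\beta}$ have expansion zero,
so the $c_q$ agree on the overlaps of the $V'_\beta$. They extend to the
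polydisc by Riemann's theorem. The stated compatibilities follow from the
uniqueness of asymptotic expansions and Cauchy's inequalities.
\end{proof}

\begin{proposition}\label{prop:formal}
There are regular meromorphic connections $\SR_\varphi$ along $E$ of rank
$m_\varphi$, and a $G$-equivariant structure on $\bigoplus_\varphi\SR_\varphi$
permuting the summands as $G$ permutes $S$, such that near $0$
\[
\CCyc(\SM)=\CCyc\bigl((\rho_*\SM')^G\bigr),\qquad\text{where }
\SM'=\bigoplus_{\varphi\in S}\SE^\varphi\Dotimes\SR_\varphi .
\]
\end{proposition}

\begin{proof}
Let $\varphi\ne\psi$ in $S$, and write $\varphi-\psi=z^{-k}u$. Suppose that
$e^{\varphi-\psi}\in\SA_\theta$ for some $\theta\in T$. Then
$\cos(\arg u(0)-k\cdot\theta)<0$, since otherwise $e^{\varphi-\psi}$ would
grow exponentially in directions arbitrarily close to $\theta$. As $k_1>0$,
it follows that $e^{\varphi-\psi}\in\SI_\theta$.

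Let $H_\varphi\subset(\SA/\SI)\otimes\rho^*\SM$ be the image of the sheaf of
solutions $v\in\SA\otimes\rho^*\SM$ of $\nabla v=d\varphi\otimes v$. In a
basis as in (Q2), the coefficient of $v_{\psi,i}$ in such a solution is a
constant multiple of $e^{\varphi-\psi}$, and so lies in $\SI$ if
$\psi\ne\varphi$. Hence $H_\varphi$ is a local system on $T$ with local basis
$(v_{\varphi,i})_i$.

Since $T$ has the homotopy type of $Z\setminus E$, Deligne's equivalence
\cite{Del70} attaches to $H_\varphi$ a regular meromorphic connection
$\SR_\varphi$. Its horizontal frames and their inverses have moderate growth,
so $\SA\otimes\SR_\varphi=\SA\otimes_\CC H_\varphi$. The inclusions of the
$H_\varphi$ therefore give a horizontal isomorphism
\[
(\SA/\SI)\otimes\SM'\simeq(\SA/\SI)\otimes\rho^*\SM
\]
on all of $T$. The construction involves no choice, so it is $G$-equivariant.
The stalks of meromorphic connections are finitely generated projective
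$\SO_Z(*E)_0$-modules, and tensoring with them commutes with
$\Gamma(T;\cdot)$. By Lemma \ref{lem:RS} we obtain an equivariant horizontal
isomorphism
$\widehat\SO_{Z,0}\otimes\SM'\simeq\widehat\SO_{Z,0}\otimes\rho^*\SM$.
Taking invariants, we see that $(\rho_*\SM')^G$ and $\SM$ have isomorphic
formalizations at $0$.

Finally, the formalization determines the characteristic cycle near $0$.
Indeed, a good filtration of $\SM$ induces one of
$\widehat\SO_{X,0}\otimes\SM$, with graded module
$\widehat\SO_{X,0}\otimes\gr\SM$. The cycle of the latter is independent of
the good filtration and is the pull-back of the cycle of $\gr\SM_0$. This
pull-back is injective on cycles, by faithful flatness.
\end{proof}

\section{Ginsburg type formulas for characteristic cycles}\label{sec:Gin}

We now apply Lemma \ref{lem:spec} to direct images of the modules of
Proposition \ref{prop:model}. On the source of a map to $X$, the role of $g$
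is played by its pull-back.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Use the notation of Section \ref{sec:qnf}, with $Y=D$. By (Q1), after
shrinking $X$, each $\varphi\in S$ is a holomorphic map $Z\to\PP^1$. Let
$\SL_\varphi$ be the deformation of $\SE^\varphi\Dotimes\SR_\varphi$ given by
Proposition \ref{prop:model}. Then $\SL=\bigoplus_\varphi\SL_\varphi$ is a
$G$-equivariant deformation of $\SM'$ along $E$. Since $\rho$ is finite and
unramified outside $E$, and $\SM'=\SM'(*E)$, we have canonically
$\bfD\rho_*\SM'\simeq\rho_*\SM'$. By Lemma \ref{lem:push}, $H^0\bfD\rho_*\SL$
is a deformation of $\rho_*\SM'$. Its direct summand
$\SK=(H^0\bfD\rho_*\SL)^G$ is therefore a deformation of $(\rho_*\SM')^G$.

A local section $\sigma$ of $\rho$ over $U$ identifies $\SK$ with
$\sigma^{-1}\SL$, which is locally
$\bigoplus_\varphi(\SO_X[s]\bfe_{\varphi\circ\sigma})^{m_\varphi}$. By
\eqref{eq:twist} and \eqref{eq:CCirr},
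\[
\CCyc(\SK|_U)_t=t\bigl\{\CCirr(\SM)+d\log g\bigr\}.
\]
Lemma \ref{lem:spec} and Proposition \ref{prop:formal} now give
\eqref{eq:main}.
\end{proof}

\begin{remark}
The same argument without invariants shows that $|G|$ times the limit is
$\sum_\varphi m_\varphi\CCyc(\rho_*\SE^\varphi)$. Hence the limit does not
change when holomorphic functions are added to the exponential factors.
So \eqref{eq:main}, being true near each point, holds over the whole open
set on which $\CCirr(\SM)$ has been defined.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The statement is local. Both sides are additive in $\SN$ and depend only on
$\SN(*Y)$. We may thus assume that no component of $\Sigma=\supp\SN$ lies in
$Y$, and we argue by induction on $d=\dim\Sigma$, the case $\SN=0$ being
trivial. Locally there is a hypersurface $H\supset Y$ such that
$\dim(\Sigma\cap H)<d$, the set $\Sigma\setminus H$ is smooth of pure
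dimension $d$, and $\SN|_{X\setminus H}$ is the direct image of an integrable
connection on $\Sigma\setminus H$. The kernel and cokernel of
$\SN\to\SN(*H)$ are regular holonomic and supported in $\Sigma\cap H$. By
induction we may assume that $\SN=\SN(*H)$.

Apply Hironaka's theorem to the closure in $X\times\PP^1$ of the graph of
$f|_{\Sigma\setminus H}$. We obtain a projective map $\nu\colon Z\to X$ from
a manifold, such that $E=\nu^{-1}(H)$ is a normal crossing divisor,
$Z\setminus E\simeq\Sigma\setminus H$, and $f\circ\nu$ is a holomorphic map
to $\PP^1$. Then $\SR=\bfD\nu^*\SN[d-n]$ is a regular meromorphic connection
along $E$. The adjunction morphism $\bfD\nu_*\SR\to\SN$ is an isomorphism,
since it is one outside $H$ and both sides are holonomic and localized along
$H$. By \eqref{eq:proj},
\[
\bfD\nu_*(\SE^{f\circ\nu}\Dotimes\SR)\simeq\SE^f\Dotimes\SN=\SM .
\]

Let $\SL$ be the deformation of $\SE^{f\circ\nu}\Dotimes\SR$ along
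$\nu^{-1}(Y)\subset E$ given by Proposition \ref{prop:model}. By Lemma
\ref{lem:push}, $\SK=H^0\bfD\nu_*\SL$ is a deformation of $\SM$ along $Y$.
Over $\nu^{-1}(U)$ we have $\SL=\SR[s]\bfe_{f\circ\nu}$. So \eqref{eq:proj}
with $\mathcal T=\SO_U[s]\bfe_f$ gives an isomorphism
$\SK|_U\simeq\SN[s]\bfe_f|_U$, which commutes with $s$ by functoriality. From
Lemma \ref{lem:spec} and \eqref{eq:twist} we conclude that
\[
\CCyc(\SM)=\lim_{t\to+0}t\bigl\{\CCyc(\SN|_U)+df+d\log g\bigr\}.\qedhere
\]
\end{proof}

\end{document}
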